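\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{prty1}{Property 1}
\newtheorem*{prty2}{Property 2}
\newtheorem*{prty3}{Property 3}

\begin{document}

\title{Invertibility and Error Estimates for Kansa's Collocation Method with Sobolev Splines and Wendland Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

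\begin{abstract}
Kansa's method solves a boundary value problem by collocating a linear combination of radial basis functions (RBFs) at their own centers. The resulting square matrix can be singular, and it has been an open problem to find conditions on the centers under which it is invertible and the method converges. We give such a condition for Dirichlet problems on smooth bounded domains, including those for the Poisson, Helmholtz and convection-diffusion equations. It suffices that the centers be dense enough and that the interior centers stay a fixed multiple of the fill distance away from the boundary. The method is then quasi-optimal, with no oversampling. The estimate is first proved for a Green's function and then transferred to its perturbations, which include Sobolev splines, surface splines and Wendland functions. We also show that one extra center near the boundary can make the matrix singular.
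\end{abstract}

\section{Introduction}

The simplest way to solve a boundary value problem with radial basis functions (RBFs) was proposed by Kansa in 1990, \cite{kansa}. One scatters nodes in the domain and on its boundary and centers a translate of an RBF at each node. The differential equation is imposed at the interior nodes and the boundary condition at the others. This gives a square linear system that requires neither a mesh nor numerical integration, and the method has been used very widely in engineering.

Its theory has lagged behind. Hon and Schaback found numerically that the matrix can be singular, \cite{hs}, and Fasshauer's book poses the problem of finding conditions on the nodes that guarantee invertibility, \cite[Chapter 38]{fass}. The known convergence results on domains concern modified methods. One can change the trial functions to make the matrix symmetric \cite{fs}, select the centers separately from the collocation points \cite{los}, or use more collocation points than centers \cite{schaback,cls}. For the original system, Dell'Accio, Sommariva and Vianello proved almost sure invertibility with random nodes and thin-plate splines, \cite{dsv}, but that argument gives no bound on the inverse or on the error. Square collocation is better understood when there is no boundary, \cite{aw,mn}. To our knowledge, no convergence theorem has been available for the square system with scattered nodes on a bounded domain of dimension at least two.

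We will prove one for RBFs of finite smoothness. Let $h$ be the fill distance, and suppose that no interior node is closer than $Mh$ to the boundary, where $M$ is a sufficiently large constant independent of the nodes. We show that, for small $h$, the matrix is invertible and the error is within a constant factor of the best approximation error in a Sobolev-type norm. The nodes are otherwise arbitrary. If they are also quasi-uniform, then the Kansa approximant $u_X$ satisfies the optimal bound
\begin{equation*}
 \norm{u-u_X}_{H^2(\Omega)}\leq Ch^{\tau-2}\norm{u}_{H^\tau(\Omega)},\qquad d/2+2<\tau\leq m,
\end{equation*}
where $H^m$ is the Sobolev space associated with the RBF. Multiquadrics, Gaussians and Neumann conditions are not covered.

Our approach comes from the work of Ward on $L^p$ approximation, \cite{ward}. There an RBF is related to a Green's function $G$ by convolution with a measure, and estimates are transferred from $G$ to the RBF. The measure is inverted by a Wiener-type theorem, which needs only an invertible discrete part and a Fourier transform without zeros. We use the same division of labor. We write the RBF as $G*\mu$, where $\mu$ is a point mass plus a smoothing term. The Green's function property turns the collocation equations into a transmission problem across the strip that contains no nodes, and this controls the high frequencies. The absence of zeros then disposes of the smoothing term. The other ingredients are the treatment of collocation as a Galerkin method, as in \cite{aw}, Wiener--Hopf factorization \cite{eskin}, and a compactness argument in the spirit of \cite{schatz}. After proving the general result, we will check its hypotheses for three classes of RBFs and show that the condition on the nodes cannot be omitted.

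\subsection{Notation and Definitions}

Throughout, $d\geq2$, $m>d/2+1$ is a real number, and $\Omega\subset\R^d$ is a bounded domain with $C^\infty$ boundary. The operator
\begin{equation*}
 L=-\sum_{i,j}a_{ij}(x)\partial_i\partial_j+\sum_i a_i(x)\partial_i+a_0(x)
\end{equation*}
has real $C^\infty$ coefficients, and $(a_{ij})$ is symmetric and uniformly positive definite. We regard the coefficients as defined on $\R^d$ and constant outside a compact set. We assume that the only $u\in H^2(\Omega)$ with $Lu=0$ in $\Omega$ and $u=0$ on $\partial\Omega$ is $u=0$.

Let $\jap{\omega}=(1+\abs{\omega}^2)^{1/2}$ and $J=(1-\Delta)^{1/2}$. The norm of $H^s=H^s(\R^d)$ is $\norm{v}_s=\norm{J^sv}_{L^2}$. We write $\norm{v}_{s,D}$ for the norm of $H^s(D)$, where $D$ is an open set or $\partial\Omega$, and $\ip{\cdot}{\cdot}$ for the duality pairing. The Fourier transform is normalized to be unitary. For $0<\eps\leq1$ we also use
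\begin{equation*}
 J_\eps=(\eps^{-2}-\Delta)^{1/2},\qquad [v]_s=\norm{J_\eps^sv}_0 .
\end{equation*}
If $s\geq0$, then $[v]_s$ is comparable to $\norm{v}_s+\eps^{-s}\norm{v}_0$, and we have $[v]_{-s}\leq\norm{v}_{-s}$ and $[v]_r\leq\eps^s[v]_{r+s}$. Constants never depend on $\eps$, on the nodes, or on the functions being estimated.

The set of nodes is a finite set $X=X_I\cup X_B$ with $X_I\subset\Omega$ and $X_B\subset\partial\Omega$. Let
\begin{equation*}
 \Omega_\eps=\{x\in\Omega:\dist(x,\partial\Omega)>\eps\}.
\end{equation*}
We say that $X$ has \emph{gap} $\eps$ if $X_I\subset\overline{\Omega}_\eps$, and we then define the fill distance by
\begin{equation*}
 h=\max\Big\{\sup_{x\in\Omega_\eps}\dist(x,X_I),\ \sup_{x\in\partial\Omega}\dist(x,X_B)\Big\}.
\end{equation*}
We always take $\eps$ small and $h\leq\eps$. Stability will be measured in the norm
\begin{equation*}
 \tnorm{v}=\norm{v}_{m,\Omega}+\eps\norm{v}_{m+1,\Omega_{\eps/2}}.
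\end{equation*}
The \emph{data} of $v$ are the numbers $Lv(x)$, $x\in X_I$, and $v(x)$, $x\in X_B$. They are defined whenever $\tnorm{v}<\infty$, because $m-1>d/2$.

Let $\vartheta_t$ be the flow of a smooth compactly supported vector field which, near $\partial\Omega$, is the gradient of the signed distance to $\partial\Omega$ and points inward. Then $\vartheta_t(\Omega)=\Omega_t$ for small $t\geq0$. Transporting Stein's extension operator by this flow gives extension operators $E_t:H^s(\Omega_t)\to H^s$ that are bounded uniformly in $t$, simultaneously for $0\leq s\leq m+1$. For the same reason, the next result holds uniformly on the domains $\Omega_t$.

\begin{proposition}[\cite{nww1,alt}]\label{pr:zeros}
Let $D\subset\R^n$ be a bounded Lipschitz domain, $\tau>n/2$ and $0\leq s\leq\tau$. If $v\in H^\tau(D)$ vanishes on a subset of $\overline{D}$ whose fill distance $h$ in $D$ is sufficiently small, then $\norm{v}_{s,D}\leq Ch^{\tau-s}\norm{v}_{\tau,D}$.
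\end{proposition}

The case $s=0$ implies the others by interpolation, and the proposition applies to $\partial\Omega$ by means of charts. Hence every $e$ with zero data satisfies
\begin{equation}\label{eq:res}
\begin{aligned}
 \norm{Le}_{s,\Omega_\eps}&\leq Ch^{m-1-s}\eps^{-1}\tnorm{e},&&0\leq s\leq m-1,\\
 \norm{e}_{s,\partial\Omega}&\leq Ch^{m-1/2-s}\tnorm{e},&&0\leq s\leq m-1/2.
\end{aligned}
\end{equation}

We also need the basic calculus of pseudodifferential operators with symbols in $S^s_{1,0}$, cf. \cite[Chapter II]{taylor}. Commutation with a smooth function that is constant outside a compact set lowers the order by one. Conjugation by a diffeomorphism that is the identity outside a compact set preserves the class, and the principal symbol transforms as for differential operators. Finally, suppose that $Q$ has order $s$ and that its symbol is bounded by $\rho\jap{\omega}^s$, up to a symbol of order $s-1$, where $\rho>0$. Then
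\begin{equation}\label{eq:small}
 \norm{Qv}_{r-s}\leq2\rho\norm{v}_r+C_{Q,r}\norm{v}_{r-1}.
\end{equation}
This is G\aa rding's inequality for $4\rho^2-Q_0^*Q_0$, with $Q_0=J^{r-s}QJ^{-r}$.

\subsection{Radial Basis Functions}

Let $G$ be the Green's function of $(1-\Delta)^m$, so that $G*\lambda=J^{-2m}\lambda$. It is real analytic away from the origin, and it decays exponentially together with its derivatives. Its dilates are the \emph{Sobolev splines}, or Mat\'ern kernels. The \emph{surface splines} are $\abs{x}^{2m-d}\log\abs{x}$ when $2m-d$ is an even integer and $\abs{x}^{2m-d}$ otherwise.

For $k\geq1$, the \emph{Wendland function} $\Phi_{n,k}$ is the product of $(1-\abs{x})_+^{\lfloor n/2\rfloor+2k+1}$ and a polynomial in $\abs{x}$. On the unit ball it is a polynomial in $\abs{x}$ whose lowest odd power is $\abs{x}^{2k+1}$, and its Fourier transform on $\R^n$ is positive and integrable, \cite[Theorems 9.12 and 10.35]{wendland}.

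Given an RBF $\Phi$, let $\Pi$ be either $\{0\}$ or the space of polynomials of degree at most a fixed integer, with any norm $\abs{\cdot}$. The trial space is
\begin{equation*}
 S_X(\Phi)=\Big\{\Phi*\lambda+p:\ \lambda=\sum_{x\in X}c_x\delta_x,\ \ p\in\Pi,\ \ \lambda\perp\Pi\Big\}.
\end{equation*}
The \emph{Kansa approximant} to $u$ is the function $u_X\in S_X(\Phi)$ with the same data as $u$:
\begin{equation}\label{eq:kansa}
 Lu_X=Lu\ \text{ on }X_I,\qquad u_X=u\ \text{ on }X_B.
\end{equation}
Together with $\lambda\perp\Pi$, this is a square system for the coefficients $c_x$ and $p$. We call its matrix the \emph{Kansa matrix}.

\section{General Error Estimates}

We impose two conditions on the RBF. The first says that it is a perturbation of the Green's function. It is modeled on the factorization in \cite[Section 3.3]{ward}, although we do not need $\mu$ to be a measure.

\begin{prty1}
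On a neighborhood of $\overline{\Omega}-\overline{\Omega}$ we have $\Phi=G*\mu$, where $\mu=c\delta_0+\nu$ with $c\neq0$ and $\abs{\hat\nu(\omega)}\leq C\jap{\omega}^{-1}$.
\end{prty1}

\begin{prty2}
There is a real continuous function $\hat\Phi$ without zeros on $\R^d\setminus\{0\}$ such that
\begin{equation*}
 \ip{\varphi}{\Phi*\varphi}=(2\pi)^{d/2}\int_{\R^d}\hat\Phi(\omega)\abs{\hat\varphi(\omega)}^2d\omega
\end{equation*}
for all real $\varphi\in C_c^\infty(\R^d)$ with $\varphi\perp\Pi$.
\end{prty2}

The remaining condition limits the anisotropy of $L$ on the boundary.

\begin{prty3}
The largest condition number $\kappa$ of the matrices $(a_{ij}(x))$, $x\in\partial\Omega$, satisfies
\begin{equation}\label{eq:aniso}
 \frac{\sqrt\kappa-1}{\sqrt\kappa+1}<\sin\frac{\pi}{m}.
\end{equation}
\end{prty3}

If the principal part of $L$ is $-a(x)\Delta$, then $\kappa=1$ and Property 3 holds for every $m$. For $m=4$ it allows $\kappa\leq33$.

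The next three results concern only the Green's function. In the first, the interior equations are used to gain one derivative away from the boundary.

\begin{lemma}\label{le:int}
Let $X$ have gap $\eps$, with $\eps$ and $h/\eps$ sufficiently small, and let $\lambda=\sum_{x\in X}c_x\delta_x$. If $\tnorm{W}<\infty$ and $G*\lambda-W$ has zero data, then
\begin{equation*}
 \tnorm{G*\lambda}\leq C\left(\norm{\lambda}_{-m}+\tnorm{W}\right).
\end{equation*}
\end{lemma}

\begin{proof}
Put $e=G*\lambda-W$ and $\Lambda=\eps^{-1}(\norm{\lambda}_{-m}+\tnorm{W})$. Write $\lambda=\lambda_I+\lambda_B$ according to the type of node. Because of the gap, $\lambda_I=\chi\lambda$ for a smooth $\chi$ with $\abs{\partial^\alpha\chi}\leq C_\alpha\eps^{-\abs{\alpha}}$. By scaling, multiplication by $\chi$ is uniformly bounded in the norm $[\cdot]_{-m}$, so
\begin{equation*}
 [\lambda_I]_{-m}+[\lambda_B]_{-m}\leq C\eps\Lambda.
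\end{equation*}
Let $z=J_\eps^{-2m}\lambda_I$ and $Y=[z]_{m+1}=[\lambda_I]_{1-m}$. Then $Y<\infty$, $[z]_m\leq C\eps\Lambda$, and
\begin{equation*}
 e-z=(J^{-2m}-J_\eps^{-2m})\lambda+J_\eps^{-2m}\lambda_B-W.
\end{equation*}
The multiplier in the first term is bounded by
\begin{equation*}
 \jap{\omega}^{-2m}\min\{1,m\eps^{-2}\jap{\omega}^{-2}\}\leq C\eps^{-1}\jap{\omega}^{-2m-1}.
\end{equation*}
The second term is the convolution of $\lambda_B$ with $\eps^{2m-d}G(\cdot/\eps)$. Its values on $\Omega_{\eps/2}$ do not change if $G$ is replaced by a Schwartz function that agrees with it for $\abs{x}\geq1/4$. After this replacement the multiplier is bounded by $C\eps^{-1}(\eps^{-2}+\abs{\omega}^2)^{-m-1/2}$. Therefore
\begin{equation}\label{eq:ez}
 \norm{e-z}_{m+1,\Omega_{\eps/2}}\leq C\Lambda,
\end{equation}
and it remains to prove that $Y\leq C\Lambda$.

Proposition \ref{pr:zeros} and \eqref{eq:ez} give $\norm{Le}_{0,\Omega_\eps}\leq Ch^{m-1}(Y+\Lambda)$. Also $\norm{Lz}_0\leq C\eps^{m-2}[z]_m\leq C\eps^{m-1}\Lambda$, since $m>2$. Hence $g=E_\eps L(z-e)$ satisfies
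\begin{equation*}
 [g]_{m-1}\leq C\left(\norm{g}_{m-1}+\eps^{1-m}\norm{g}_0\right)\leq C\Lambda+C(h/\eps)^{m-1}Y.
\end{equation*}
Since $g=Lz$ on $X_I$, we get
\begin{equation}\label{eq:upper}
 \ip{\lambda_I}{Lz}=\ip{\lambda_I}{g}\leq C\Lambda Y+C(h/\eps)^{m-1}Y^2.
\end{equation}

For a lower bound, let $v=J_\eps^mz$. Then $\norm{v}_0\leq C\eps\Lambda$ and $Y^2=\norm{\nabla v}_0^2+\eps^{-2}\norm{v}_0^2$. The values of the symbol of $J_\eps^m$ at $\omega$ and $\omega'$ differ by at most $C\jap{\omega-\omega'}^m(\eps^{-2}+\abs{\omega'}^2)^{(m-1)/2}$. Young's inequality on the Fourier side thus shows that $\norm{J_\eps^mLz-Lv}_0\leq CY$. By ellipticity,
\begin{equation*}
 \ip{\lambda_I}{Lz}=\ip{v}{J_\eps^mLz}\geq\ip{v}{Lv}-C\eps\Lambda Y\geq C^{-1}Y^2-C\Lambda^2-C\eps\Lambda Y.
\end{equation*}
For small $h/\eps$, this and \eqref{eq:upper} imply $Y\leq C\Lambda$.
\end{proof}

We next treat a flat boundary, where the two kinds of equations have to be coupled. Write $x=(y,t)$ with $y\in\R^{d-1}$. The domain is $\{t<0\}$, the interior nodes lie in $\{t\leq-\eps\}$, and $b$ below represents the boundary coefficients.

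\begin{lemma}\label{le:flat}
Let $L_0=-\sum a_{ij}\partial_i\partial_j$ have a constant positive definite matrix whose condition number satisfies \eqref{eq:aniso}. Suppose that $0<\eps\leq1$ and that the real distributions $w\in H^m$, $w_1\in H^{m+1}$, $F_1\in H^{-m}$, $F_2\in H^{m-2}$ and $b\in H^{1/2-m}(\R^{d-1})$ satisfy
\begin{itemize}
 \item[(i)] $J^{2m}w=b\otimes\delta_0+F_1$ on $\{t>-\eps\}$,
 \item[(ii)] $L_0w=F_2$ on $\{t<-\eps\}$,
 \item[(iii)] $w=w_1$ on $\{t<-\eps/2\}$,
 \item[(iv)] $\ip{b}{w_0}=0$, where $w_0=w(\cdot,0)$.
\end{itemize}
Then for every $\eta>0$,
\begin{equation*}
 \norm{w}_m^2\leq\eta\eps^2\norm{w_1}_{m+1}^2+C_\eta\Big(\norm{F_1}_{-m}^2+\norm{F_2}_{m-2}^2+\norm{w}_{m-1}^2+\eps^{1-2m}\norm{w_0}_{L^2}^2\Big),
\end{equation*}
where $C_\eta$ depends only on $\eta$, $m$ and $L_0$.
\end{lemma}

\begin{proof}
We take the Fourier transform in $y$, with dual variable $\xi$, and keep the same letters for the transformed functions. Put $\sigma=\jap{\xi}$ and
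\begin{equation*}
 P_\sigma(t)=\frac{t_+^{m-1}e^{-\sigma t}}{\Gamma(m)}=\sigma^{1-m}P_1(\sigma t).
\end{equation*}

\emph{Step 1: a function without zeros.} The symbol of $L_0$ is $\alpha\omega_d^2+2\beta\abs{\xi}\omega_d+\gamma\abs{\xi}^2$. Here $\alpha,\beta,\gamma$ are the entries of the compression of $(a_{ij})$ to the plane spanned by $(0,1)$ and $(\xi/\abs{\xi},0)$. Let
\begin{equation*}
 \zeta=\frac{\sqrt{\alpha\gamma-\beta^2}-i\beta}{\alpha},\qquad\text{so that}\qquad L_0=\alpha(\abs{\xi}\zeta-\partial_t)(\abs{\xi}\bar\zeta+\partial_t).
\end{equation*}
As $\xi$ varies, $\zeta$ ranges over a compact subset of the open right half plane. We have $\abs{\zeta-c_0}^2=c_0^2-1$, where
\begin{equation*}
 c_0=\frac{\alpha+\gamma}{2\sqrt{\alpha\gamma-\beta^2}}\leq\frac{\kappa^{1/2}+\kappa^{-1/2}}{2}.
\end{equation*}
Thus $\theta=\arg(1+\zeta)$ satisfies $\sin\abs{\theta}\leq\sqrt{c_0^2-1}/(c_0+1)\leq(\sqrt\kappa-1)/(\sqrt\kappa+1)$, and \eqref{eq:aniso} gives $m\abs{\theta}<\pi$.

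For $s\geq0$ define
\begin{equation*}
 \Theta(s,\zeta)=\int_0^\infty e^{-\zeta t}P_1(s+t)\,dt+\frac{1}{P_1(s)}\int_0^sP_1(t)^2dt,
\end{equation*}
where the second term is $0$ at $s=0$. This function is continuous. If $\theta=0$, it is positive. Otherwise we rotate the contour and write the first integral as
\begin{equation*}
 \frac{e^{-s}}{\Gamma(m)}\int_0^\infty e^{-\abs{1+\zeta}r}e^{-i\theta}(s+re^{-i\theta})^{m-1}dr.
\end{equation*}
The argument of the integrand lies between $-\theta$ and $-m\theta$, so $\Theta$ has nonzero imaginary part. Consequently $\abs{\Theta}$ is bounded below for $0\leq s\leq K$, for every fixed $K$.

\emph{Step 2: factorization.} We have $J^{2m}=(\sigma-\partial_t)^m(\sigma+\partial_t)^m$. The operators $(\sigma\pm\partial_t)^{-m}$ are convolutions with $P_\sigma(\pm t)$. By the Paley--Wiener theorem, $(\sigma+\partial_t)^m$ and $(\sigma\bar\zeta+\partial_t)^{-1}$ preserve the property of vanishing on a half space $\{t<t_0\}$. Likewise $(\sigma-\partial_t)^{-m}$ preserves the property of vanishing on $\{t>t_0\}$. Set
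\begin{equation*}
 v=(\sigma+\partial_t)^mw,\qquad v_1=(\sigma+\partial_t)^mw_1.
\end{equation*}
Then $\norm{v}_0=\norm{w}_m$, $\norm{v_1}_1=\norm{w_1}_{m+1}$, $v=v_1$ for $t<-\eps/2$, and
\begin{equation}\label{eq:trace}
 w_0(\xi)=\int_{\R}P_\sigma(-t)v(\xi,t)\,dt.
\end{equation}
By (i), $v=bP_\sigma(-t)+(\sigma-\partial_t)^{-m}F_1$ for $t>-\eps$.

To use (ii), let $L_1=\alpha(\sigma\zeta-\partial_t)(\sigma\bar\zeta+\partial_t)$. Its symbol is comparable to $\jap{\omega}^2$ and differs from that of $L_0$ by $O(\jap{\omega})$. With $F_3=F_2+(L_1-L_0)w$, the distribution $L_1w-F_3$ vanishes for $t<-\eps$. Applying $(\sigma+\partial_t)^m(\sigma\bar\zeta+\partial_t)^{-1}$, we find that
\begin{equation*}
 (\sigma\zeta-\partial_t)\left(v-(\sigma+\partial_t)^mL_1^{-1}F_3\right)=0\qquad\text{for }t<-\eps.
\end{equation*}
Altogether $v=V+R$, where for almost every $\xi$ and some number $c(\xi)$,
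\begin{equation*}
 V(\xi,t)=\begin{cases}b(\xi)P_\sigma(-t),&t>-\eps,\\ c(\xi)e^{\sigma\zeta(t+\eps)},&t<-\eps,\end{cases}
\end{equation*}
and
\begin{equation}\label{eq:R}
 \norm{R}_0\leq C\left(\norm{F_1}_{-m}+\norm{F_2}_{m-2}+\norm{w}_{m-1}\right).
\end{equation}

Choose $K$ so large that $2K^{-2}\leq\eta$ and $2\int_K^\infty P_1^2\leq\int_0^\infty P_1^2$. Now fix $\xi$, let $\norm{\cdot}$ denote the $L^2$ norm in $t$, and put $N^2=\eps^2(\sigma^2\norm{v_1}^2+\norm{\partial_tv_1}^2)$. We will prove
\begin{equation}\label{eq:fiber}
 \norm{v}^2-2\re(\bar bw_0)\leq\eta N^2+C_\eta\left(\norm{R}^2+\eps^{1-2m}\abs{w_0}^2\right).
\end{equation}
The lemma follows by integration in $\xi$, using (iv), \eqref{eq:R} and $\int N^2d\xi=\eps^2\norm{w_1}_{m+1}^2$.

\emph{Step 3: the case $\sigma\eps>K$.} By \eqref{eq:trace}, the left side of \eqref{eq:fiber} equals $\norm{v-bP_\sigma(-\cdot)}^2-\abs{b}^2\norm{P_\sigma}^2$. Splitting the first integral at $t=-\eps$, we bound this by
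\begin{equation*}
 \norm{R}^2+2\norm{v_1}^2+\abs{b}^2\Big(2\int_\eps^\infty P_\sigma^2-\int_0^\infty P_\sigma^2\Big)\leq\norm{R}^2+2K^{-2}N^2.
\end{equation*}

\emph{Step 4: the case $\sigma\eps\leq K$.} Constants may now depend on $K$. In this range $P_\sigma(\eps)\asymp\eps^{m-1}$ and $\int_0^\eps P_\sigma^2\asymp\eps^{2m-1}$, so
\begin{equation}\label{eq:V}
 \norm{V}^2\asymp\sigma^{-1}\abs{c}^2+\eps^{2m-1}\abs{b}^2.
\end{equation}
Let $j=c-bP_\sigma(\eps)$. Since $v=v_1$ is continuous at $t=-\eps$, the number $j$ is the jump of $R$ there. On each of the two intervals $I=(-3\eps/2,-\eps)$ and $I=(-\eps,-\eps/2)$ we have $\abs{\partial_tV}\leq C\eps^{-1}\abs{V}$, and hence $\eps\norm{\partial_tR}_{L^2(I)}\leq N+C\norm{V}$. The inequality
\begin{equation*}
 \sup_I\abs{R}^2\leq\abs{I}^{-1}\norm{R}^2+2\norm{R}\norm{\partial_tR}_{L^2(I)}
\end{equation*}
therefore gives
\begin{equation}\label{eq:jump}
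 \eps\abs{j}^2\leq C\norm{R}\left(\norm{R}+\norm{V}+N\right).
\end{equation}
Substituting $v=V+R$ and $b=(c-j)/P_\sigma(\eps)$ into \eqref{eq:trace}, we get
\begin{equation*}
 w_0=c\,\sigma^{-m}\Theta(\sigma\eps,\zeta)-\frac{j}{P_\sigma(\eps)}\int_0^\eps P_\sigma^2+\int_\R P_\sigma(-t)R\,dt.
\end{equation*}
Since $\norm{P_\sigma}=C\sigma^{1/2-m}$ and $\sigma\leq K/\eps$, Step 1 implies
\begin{equation*}
 \sigma^{-1/2}\abs{c}\leq C\left(\eps^{1/2-m}\abs{w_0}+\eps^{1/2}\abs{j}+\norm{R}\right).
\end{equation*}
The same bound holds for $\eps^{m-1/2}\abs{b}$, because this is at most $C\eps^{1/2}(\abs{c}+\abs{j})$. Combining these bounds with \eqref{eq:V} and \eqref{eq:jump}, and absorbing the term $\norm{R}\norm{V}$, we obtain
\begin{equation*}
 \norm{V}^2\leq C\left(\eps^{1-2m}\abs{w_0}^2+\norm{R}^2+\norm{R}N\right).
\end{equation*}
Finally, by \eqref{eq:V} the left side of \eqref{eq:fiber} is at most $C(\norm{V}^2+\norm{R}^2+\eps^{1-2m}\abs{w_0}^2)$. Young's inequality applied to $\norm{R}N$ completes the proof of \eqref{eq:fiber}.
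\end{proof}

The two lemmas combine to show that, for the Green's function, no instability can occur at high frequencies.

\begin{proposition}\label{pr:green}
Assume Property 3. Consider a sequence of sets $X$ with gaps $\eps\to0$ and $h/\eps\to0$, measures $\lambda$ supported on $X$, and functions $W$ such that $G*\lambda-W$ has zero data. If $\lambda\to0$ weakly in $H^{-m}$ and $\tnorm{W}\to0$, then $\norm{\lambda}_{-m}\to0$.
\end{proposition}

\begin{proof}
The index of the sequence is suppressed. Extend $W$ by $E_0$, so that $\norm{W}_m\to0$, and let $e=G*\lambda-W$ on $\R^d$. The norms $\norm{e}_m$ are bounded. By Rellich's theorem $\norm{\lambda}_{-m-1}\to0$, so $\norm{e}_{m-1}\to0$. Lemma \ref{le:int} shows that $\tnorm{e}$ is bounded. Put $e_1=E_{\eps/2}e$ and $g=E_\eps Le$. By \eqref{eq:res},
\begin{equation}\label{eq:seq}
 \norm{e_1}_m+\eps\norm{e_1}_{m+1}\leq C,\qquad\norm{g}_{m-2}\to0,\qquad\eps^{1/2-m}\norm{e}_{0,\partial\Omega}\to0.
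\end{equation}
If $\varphi$ is smooth and constant outside a compact set, then the commutator rule gives
\begin{equation}\label{eq:loc}
 J^{2m}(\varphi e)=\varphi\lambda+o(1)\ \text{ in }H^{-m},\qquad L(\varphi e)=\varphi Le+o(1)\ \text{ in }H^{m-2}.
\end{equation}

Fix $\eta>0$. We claim that each $x_0\in\overline\Omega$ has a neighborhood $O$ such that
\begin{equation}\label{eq:claim}
 \norm{\varphi e}_m^2\leq32\eta\eps^2\norm{\varphi e_1}_{m+1}^2+o(1)
\end{equation}
for every real $\varphi\in C_c^\infty(O)$. If $x_0\in\Omega$, take $O$ with closure in $\Omega$. Eventually $\varphi Le=\varphi g$, so $L(\varphi e)\to0$ in $H^{m-2}$, and ellipticity gives $\norm{\varphi e}_m\to0$.

Now let $x_0\in\partial\Omega$. After a rigid motion, $x_0=0$ and the outward normal there is the last coordinate vector. Let $L_0$ be the principal part of $L$ frozen at $0$. Let $t(x)$ be the signed distance to $\partial\Omega$, negative in $\Omega$, and let $\Psi_0(x)=(x_1,\dots,x_{d-1},t(x))$. Choose $\psi\in C_c^\infty(B(0,3))$ equal to $1$ on $B(0,2)$, and for small $\rho$ set
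\begin{equation*}
 \Psi(x)=x+\psi(x/\rho)(\Psi_0(x)-x),\qquad Tf=f\circ\Psi^{-1},\qquad O=B(0,\rho).
\end{equation*}
Then $\Psi$ is a diffeomorphism of $\R^d$ with $D\Psi=I+O(\rho)$, and on $O$ it flattens all the surfaces $\partial\Omega_\eps$ at once. Applying \eqref{eq:small} to $TJ^sT^{-1}-J^s$ gives
\begin{equation}\label{eq:change}
 \norm{TJ^sf-J^sTf}_{r-s}\leq C\rho\norm{Tf}_r+C_\rho\norm{f}_{r-1},
\end{equation}
with $C$ independent of $\rho$. Take $r=s\in\{m,m+1\}$. For small $\rho$, it follows that each of $\norm{f}_s$ and $\norm{Tf}_s$ is at most twice the other plus $C_\rho\norm{f}_{s-1}$.

We apply Lemma \ref{le:flat} to $w=T(\varphi e)$ and $w_1=T(\varphi e_1)$, for which (iii) is clear. By \eqref{eq:loc} and \eqref{eq:change},
\begin{equation*}
 J^{2m}w=T(\varphi\lambda)+F_1,\qquad\norm{F_1}_{-m}\leq C\rho\norm{w}_m+o(1).
\end{equation*}
Here $T(\varphi\lambda)$ is a sum of point masses. Those coming from $X_I$ lie in $\{t\leq-\eps\}$. The others form a measure $b\otimes\delta_0$, and $w$ vanishes on its support because $e=0$ on $X_B$. This gives (i) and (iv).

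The leading coefficients of $L_0-TLT^{-1}$ are $O(\rho)$ on a neighborhood of the support of $T\varphi$. After cutting them off outside this neighborhood, \eqref{eq:small} shows that $\norm{L_0w-TL(\varphi e)}_{m-2}\leq C\rho\norm{w}_m+o(1)$. Moreover $T(\varphi Le)=T(\varphi g)$ on $\{t<-\eps\}$. By \eqref{eq:seq} and \eqref{eq:loc}, condition (ii) therefore holds with $\norm{F_2}_{m-2}\leq C\rho\norm{w}_m+o(1)$. Lemma \ref{le:flat} and \eqref{eq:seq} now yield
\begin{equation*}
 \norm{w}_m^2\leq\eta\eps^2\norm{w_1}_{m+1}^2+C\,C_\eta\rho^2\norm{w}_m^2+o(1).
\end{equation*}
Fix $\rho$ so small that $C\,C_\eta\rho^2\leq1/2$. Since $\norm{\varphi e}_m\leq2\norm{w}_m+o(1)$ and $\eps\norm{w_1}_{m+1}\leq2\eps\norm{\varphi e_1}_{m+1}+o(1)$, we obtain \eqref{eq:claim}.

Cover $\overline\Omega$ by such neighborhoods $O_1,\dots,O_n$. Choose smooth real functions with $\sum_{i=0}^n\varphi_i^2=1$, where $\varphi_i\in C_c^\infty(O_i)$ for $i\geq1$ and $\varphi_0$ vanishes near $\overline\Omega$. By \eqref{eq:loc}, $\norm{\varphi_0e}_m\to0$. The commutator rule also gives
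\begin{equation*}
 \sum_{i=0}^n\norm{\varphi_if}_s^2=\norm{f}_s^2+O\left(\norm{f}_s\norm{f}_{s-1}\right).
\end{equation*}
Summing \eqref{eq:claim}, we conclude that
\begin{equation*}
 \limsup\norm{e}_m^2\leq32\eta\limsup\eps^2\norm{e_1}_{m+1}^2\leq C\eta.
\end{equation*}
As $\eta$ was arbitrary, $\norm{\lambda}_{-m}=\norm{e+W}_m\to0$.
\end{proof}

We can now pass from $G$ to its perturbations and prove the main result.

\begin{theorem}\label{th:main}
Assume Properties 1, 2 and 3. There are positive constants $M$, $\eps_0$ and $C$, depending only on $\Omega$, $L$, $\Phi$ and $\Pi$, with the following property. If $X$ has gap $\eps$ and
\begin{equation*}
 Mh\leq\eps\leq\eps_0,
\end{equation*}
then the Kansa matrix is invertible. Moreover, if $\tnorm{u}<\infty$, then $u_X=\Phi*\lambda+p$ satisfies
\begin{equation}\label{eq:stab}
 \norm{\lambda}_{-m}+\abs{p}\leq C\tnorm{u}
\end{equation}
and
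\begin{equation}\label{eq:cea}
 \tnorm{u-u_X}\leq C\inf_{v\in S_X(\Phi)}\tnorm{u-v}.
\end{equation}
\end{theorem}

\begin{proof}
Dividing $\Phi$ by a constant, we may take $c=1$ in Property 1. On $\overline\Omega$ we then have $\Phi*\lambda+p=G*\lambda+S$, where $S=G*\nu*\lambda+p$ satisfies
\begin{equation}\label{eq:S}
 \norm{S}_{m+1,\Omega}\leq C\left(\norm{\lambda}_{-m}+\abs{p}\right),\qquad\norm{S}_{m,\Omega}\leq C\left(\norm{\lambda}_{-m-1}+\abs{p}\right).
\end{equation}
The equations \eqref{eq:kansa} say that $u_X-u=G*\lambda-W$ has zero data, where $W=u-S$.

We first show that, for suitable constants, every solution of the system satisfies \eqref{eq:stab}. If not, there is a sequence of solutions with
\begin{equation*}
 \eps\to0,\qquad h/\eps\to0,\qquad\norm{\lambda}_{-m}+\abs{p}=1,\qquad\tnorm{u}\to0.
\end{equation*}
Pass to a subsequence along which $p\to p_*$ and $\lambda\to\lambda_*$ weakly in $H^{-m}$. Then $\lambda_*$ is supported in $\overline\Omega$, $\lambda_*\perp\Pi$, and $u_X-u$ converges weakly in $H^m(\Omega)$ to $u_*=\Phi*\lambda_*+p_*$. By \eqref{eq:S} and Lemma \ref{le:int}, $\tnorm{u_X-u}$ is bounded. Hence \eqref{eq:res} implies that $Lu_*=0$ in $\Omega$ and $u_*=0$ on $\partial\Omega$. It follows that $u_*=0$ in $\Omega$.

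Now $u_*$ is of class $H^m$ near $\overline\Omega$, and $\lambda_*$ is a limit in $H^{-m}$ of elements of $C_c^\infty(\Omega)$, \cite[Theorem 3.29]{mclean}. Therefore $\ip{\lambda_*}{\Phi*\lambda_*}=\ip{\lambda_*}{u_*}=0$. The mollifications of $\lambda_*$ annihilate $\Pi$ and converge to $\lambda_*$ in $H^{-m}$. Applying Property 2 to them and using Fatou's lemma, we get $\int|\hat\Phi|\,|\hat\lambda_*|^2=0$. Thus $\lambda_*=0$, and then $p_*=0$.

Rellich's theorem now gives $\norm{\lambda}_{-m-1}\to0$, so $\tnorm{W}\to0$ by \eqref{eq:S}. Proposition \ref{pr:green} shows that $\norm{\lambda}_{-m}\to0$, which contradicts the normalization. This proves \eqref{eq:stab}.

Taking $u=0$ in \eqref{eq:stab}, we see that the square system has a trivial kernel and so is invertible. Next, \eqref{eq:stab}, \eqref{eq:S} and Lemma \ref{le:int} give $\tnorm{u_X}\leq C\tnorm{u}$. Since $v_X=v$ for $v\in S_X(\Phi)$, applying this bound to $u-v$ gives \eqref{eq:cea}.
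\end{proof}

No separation between nodes of the same type is required. The proof does not give a numerical value for $M$, but any rule with $\eps\to0$ and $\eps/h\to\infty$ meets the hypothesis once $h$ is small. Rates in weaker norms follow from the fact that the error has zero data.

\begin{corollary}\label{co:rate}
Under the hypotheses of Theorem \ref{th:main}, for $2\leq s\leq m$,
\begin{equation*}
 \norm{u-u_X}_{s,\Omega}\leq C\eps^{m-s}\inf_{v\in S_X(\Phi)}\tnorm{u-v}.
\end{equation*}
In particular, $\norm{u-u_X}_{2,\Omega}\leq C\eps^{m-2}\norm{u}_{m+1,\Omega}$.
\end{corollary}

\begin{proof}
Let $e=u-u_X$, and fix an integer $n>m-2$. The difference operator
\begin{equation*}
 f\mapsto\sum_{i=0}^n(-1)^i\binom{n}{i}f\circ\vartheta_{i\eps}
\end{equation*}
has norm $O(1)$ on $L^2(\R^d)$ and norm $O(\eps^n)$ from $H^n$ to $L^2$. By interpolation, its norm from $H^{m-2}$ to $L^2$ is $O(\eps^{m-2})$. Apply it to $E_0Le$. Since $\vartheta_{i\eps}(\Omega)\subset\Omega_\eps$ for $i\geq1$, we obtain from \eqref{eq:res} that
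\begin{equation*}
 \norm{Le}_{0,\Omega}\leq C\norm{Le}_{0,\Omega_\eps}+C\eps^{m-2}\norm{Le}_{m-2,\Omega}\leq C\eps^{m-2}\tnorm{e}.
\end{equation*}
By \eqref{eq:res}, $\norm{e}_{3/2,\partial\Omega}$ obeys the same bound. The $H^2$ estimate for the uniquely solvable Dirichlet problem then gives $\norm{e}_{2,\Omega}\leq C\eps^{m-2}\tnorm{e}$. Interpolate with $\norm{e}_{m,\Omega}\leq\tnorm{e}$ and use \eqref{eq:cea}.
\end{proof}

\section{Special Cases}

Before turning to particular RBFs, we specialize to quasi-uniform nodes. Let $q_X$ be half the least distance between two nodes, and suppose that $\eps\leq\varrho q_X$ for a fixed $\varrho$. Such sets are easy to construct. Given a small $h_0$, put $\eps=Mh_0$, and take for $X_I$ and $X_B$ any maximal $h_0$-separated subsets of $\overline\Omega_\eps$ and $\partial\Omega$. Then $\eps$, $h$ and $q_X$ are comparable, and the empty strip occupies only a fraction $O(h)$ of the domain. For such nodes we can treat rougher solutions by band-limited approximation, an idea taken from \cite{nww2}.

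\begin{theorem}\label{th:qu}
In addition to the hypotheses of Theorem \ref{th:main}, suppose that $\eps\leq\varrho q_X$. Then the following hold, with constants that may depend on $\varrho$.
\begin{itemize}
 \item[i)] The coefficients of the solution with data $f\in\R^{X_I}$ and $g\in\R^{X_B}$ satisfy
 \begin{equation*}
  \norm{(c_x)}_{\ell^2}\leq C\eps^{d-2m}\left(\eps^2\norm{f}_{\ell^2}+\norm{g}_{\ell^2}\right).
 \end{equation*}
 \item[ii)] If $u\in H^\tau(\Omega)$ with $d/2+2<\tau\leq m$, then for $2\leq s\leq\tau$,
 \begin{equation*}
  \norm{u-u_X}_{s,\Omega}\leq C\eps^{\tau-s}\norm{u}_{\tau,\Omega}.
 \end{equation*}
\end{itemize}
\end{theorem}

\begin{proof}
Let $\psi\in C_c^\infty(B(0,1))$ equal $1$ near $0$. The functions $\psi_y=\psi(\varrho(\cdot-y)/\eps)$, $y\in X$, have disjoint supports. Hence
\begin{equation*}
 Z(x)=\sum_{y\in X_B}g_y\psi_y(x)-\sum_{y\in X_I}f_y\frac{\abs{x-y}^2}{2\sum_ia_{ii}(y)}\psi_y(x)
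\end{equation*}
has data $(f,g)$, and
\begin{equation}\label{eq:Z}
 \norm{Z}_s\leq C\eps^{d/2-s}\left(\eps^2\norm{f}_{\ell^2}+\norm{g}_{\ell^2}\right),\qquad0\leq s\leq m+1.
\end{equation}
This is immediate for integer $s\geq0$ and follows for other $s$ by interpolation. In the same way, testing $\lambda$ against $\sum c_y\psi_y$ gives $\norm{(c_x)}_{\ell^2}\leq C\eps^{d/2-m}\norm{\lambda}_{-m}$. Part i) now follows from \eqref{eq:stab} with $u=Z$.

For ii), write $E_0u=u_0+z$, where $u_0$ contains the frequencies $\abs{\omega}\leq1/\eps$ and $z$ contains the rest. Then $\tnorm{u_0}\leq C\eps^{\tau-m}\norm{u}_{\tau,\Omega}$ and $[z]_\tau\leq C\norm{u}_{\tau,\Omega}$. Let $(f,g)$ be the data of $z$. Apply the Sobolev embedding to $z(\eps\,\cdot)$ on disjoint balls of radius $1/\varrho$ about the rescaled nodes. This gives
\begin{equation*}
 \eps^2\norm{f}_{\ell^2}+\norm{g}_{\ell^2}\leq C\eps^{\tau-d/2}[z]_\tau.
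\end{equation*}
The function $\tilde u=u_0+Z$ has the same data as $u$, so $\tilde u_X=u_X$. By \eqref{eq:Z},
\begin{equation*}
 \tnorm{\tilde u}\leq C\eps^{\tau-m}\norm{u}_{\tau,\Omega},\qquad\norm{u-\tilde u}_{s,\Omega}\leq C\eps^{\tau-s}\norm{u}_{\tau,\Omega}.
\end{equation*}
It remains to apply Corollary \ref{co:rate} to $\tilde u$.
\end{proof}

For $s=2$ and $\tau=m$, this is the order $h^{m-2}$ that Cheung, Ling and Schaback obtained for overdetermined least squares collocation, \cite{cls}. Here it is attained by the square system. The rate in ii) cannot be improved by any method that uses a trial space of the same dimension $N\asymp\eps^{-d}$, because the Kolmogorov $N$-width of the unit ball of $H^\tau(\Omega)$ in $H^s(\Omega)$ has order $N^{-(\tau-s)/d}$.

\subsection{Sobolev Splines and Surface Splines}

To verify Property 1, it is enough to find an integrable function that agrees with $\Phi$ near $\overline\Omega-\overline\Omega$ and whose Fourier transform has the form
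\begin{equation}\label{eq:asy}
 c\abs{\omega}^{-2m}+O(\abs{\omega}^{-2m-1}),\qquad c\neq0,
\end{equation}
as $\abs{\omega}\to\infty$. The Fourier transform of a Sobolev spline is a positive multiple of $(a^2+\abs{\omega}^2)^{-m}$ with $a>0$. So Properties 1 and 2 hold with $\Pi=\{0\}$.

The generalized Fourier transform of a surface spline is a nonzero multiple of $\abs{\omega}^{-2m}$. This gives Property 2 when $\Pi$ contains the polynomials of degree $\lfloor m-d/2\rfloor$, \cite[Theorems 8.16 and 8.17]{wendland}. Let $\psi\in C_c^\infty(\R^d)$ equal $1$ near $\overline\Omega-\overline\Omega$. All derivatives of $(1-\psi)\Phi$ of high order are integrable, so its Fourier transform decays rapidly at infinity. Hence the transform of $\psi\Phi$ has the form \eqref{eq:asy}. We have shown the following.

\begin{theorem}
Let $m>d/2+1$ and let $L$ satisfy Property 3. Then Theorem \ref{th:main}, Corollary \ref{co:rate} and Theorem \ref{th:qu} apply to the Sobolev splines with $\Pi=\{0\}$. They also apply to the surface splines, provided that $\Pi$ contains the polynomials of degree $\lfloor m-d/2\rfloor$.
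\end{theorem}

\subsection{Wendland Functions}

Consider $\Phi_{n,k}$ as a function on $\R^d$, with $n\geq d$, and put $m=(d+1)/2+k$. Its Fourier transform on $\R^d$ is obtained from the one on $\R^n$ by integrating out $n-d$ variables. It is therefore positive, and Property 2 holds with $\Pi=\{0\}$.

Let $\psi\in C_c^\infty(B(0,1))$ equal $1$ near $0$. Then $\psi\Phi_{n,k}$ is the sum of a test function, a nonzero multiple of $\psi\abs{x}^{2k+1}$, and multiples of $\psi\abs{x}^{2i+1}$ with $i>k$. By the calculation for surface splines, its transform has the form \eqref{eq:asy}. If $\Omega$ has diameter less than $1$, we can take $\psi=1$ near $\overline\Omega-\overline\Omega$, and Property 1 follows.

For larger domains we must also account for $(1-\psi)\Phi_{n,k}$. This is a test function times $(1-\abs{x}^2)_+^l$, where $l=\lfloor n/2\rfloor+2k+1$. The transform of the latter is a multiple of $\abs{\omega}^{-l-d/2}$ times a Bessel function of $\abs{\omega}$, so it is $O(\abs{\omega}^{-l-(d+1)/2})$. Multiplication by a test function preserves this bound. If $n\geq d+2$, then $l+(d+1)/2\geq2m+1$, and so the transform of $\Phi_{n,k}$ itself has the form \eqref{eq:asy}. Dilation affects neither argument.

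\begin{theorem}
Let $k\geq1$ and $m=(d+1)/2+k$, and let $L$ satisfy Property 3. Theorem \ref{th:main}, Corollary \ref{co:rate} and Theorem \ref{th:qu} apply to $\Phi=\Phi_{n,k}(\cdot/a)$ with $\Pi=\{0\}$ in each of the following cases:
\begin{itemize}
 \item[i)] $n\geq d+2$, and $a>0$ is arbitrary;
 \item[ii)] $n\geq d$, and $a$ exceeds the diameter of $\Omega$.
\end{itemize}
\end{theorem}

\subsection{Improved Estimates for Potentials}

Because the method is quasi-optimal, it inherits the rate of any approximation scheme in the norm $\tnorm{\cdot}$. We illustrate this with the scheme of DeVore and Ron \cite{dr}, which is the one used in \cite{ward}. Suppose that $u=\Phi*f+p$, where $f\in L^2(\Omega)$ is extended by zero, $f\perp\Pi$, and $p\in\Pi$.

The fill distance of $X_I$ in $\Omega$ is at most $2\eps$. Fix a degree greater than $m$ and than the degree of $\Pi$. For small $\eps$, \cite[Theorem 3.14]{wendland} provides coefficients $A(t,x)$, for $t\in\Omega$ and $x\in X_I$, such that
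\begin{equation*}
 Q\varphi(t)=\sum_{x\in X_I}A(t,x)\varphi(x)
\end{equation*}
reproduces polynomials of that degree, $\sum_x\abs{A(t,x)}\leq2$, and $A(t,x)=0$ for $\abs{t-x}>C\eps$. Taking the admissible vector of least Euclidean norm makes them measurable in $t$.

Let $\tau\in\{m-1,m\}$. By the Bramble--Hilbert lemma \cite{ds}, $\abs{\varphi(t)-Q\varphi(t)}$ is at most $C\eps^{\tau-d/2}$ times the $H^\tau$ seminorm of $\varphi$ on $B(t,C\eps)$. Squaring and integrating gives $\norm{\varphi-Q\varphi}_{0,\Omega}\leq C\eps^\tau\norm{\varphi}_\tau$. By duality, the measure
\begin{equation*}
 \lambda_f=\sum_{x\in X_I}\Big(\int_\Omega f(t)A(t,x)\,dt\Big)\delta_x
\end{equation*}
satisfies $\norm{f-\lambda_f}_{-\tau}\leq C\eps^\tau\norm{f}_0$, and it annihilates $\Pi$. Property 1 then gives $\tnorm{\Phi*(f-\lambda_f)}\leq C\eps^m\norm{f}_0$. We insert $v=\Phi*\lambda_f+p$ into Corollary \ref{co:rate}.

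\begin{theorem}
Under the hypotheses of Theorem \ref{th:main}, with $\eps_0$ decreased if necessary, every $u=\Phi*f+p$ as above satisfies
\begin{equation*}
 \norm{u-u_X}_{s,\Omega}\leq C\eps^{2m-s}\norm{f}_{0,\Omega},\qquad2\leq s\leq m.
\end{equation*}
\end{theorem}

\subsection{Singular Configurations}

Finally, we show that no condition on the fill distance alone can guarantee invertibility. For almost every set of nodes, including almost every set covered by Theorem \ref{th:main}, one extra node near the boundary can make the matrix singular. The use of analyticity to show that a determinant is almost never zero follows \cite{dsv}.

\begin{proposition}\label{pr:sing}
Let $L=-\Delta$, $\Phi=G$, $\Pi=\{0\}$ and $2m>d+3$. Let $X_B\subset\partial\Omega$ be finite, $y\in X_B$ and $n\geq1$. For almost every $X_I\in\Omega^n$, there are points $x\in\Omega$ arbitrarily close to $y$ such that the Kansa matrix with interior nodes $X_I\cup\{x\}$ and boundary nodes $X_B$ is singular.
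\end{proposition}

\begin{proof}
Let $D(x)$ be the determinant of that matrix. Since $G\in C^3$, it is a $C^1$ function of $x\in\R^d$. Two columns coincide when $x=y$, so $D(y)=0$. Let $\partial$ denote the derivative in a fixed direction tangent to $\partial\Omega$ at $y$. Differentiating the row of $x$ contributes nothing to $\partial D(y)$, since those two columns remain equal. Hence $\partial D(y)=\pm T(X_I)$, where $T(X_I)$ is the determinant of the Kansa matrix of $X_I\cup X_B$ bordered by the trial function $\partial G(\cdot-y)$ and the functional $v\mapsto Lv(y)$.

Suppose that $T(X_I)\neq0$. Then there are two directions pointing into $\Omega$ at $y$ along which the derivatives of $D$ have opposite signs. The intersection of $\Omega$ with a small ball about $y$ is connected, so it contains a zero of $D$.

It remains to show that $T\neq0$ almost everywhere. The function $T$ is real analytic on the connected set of $n$-tuples of distinct points of $\R^d\setminus X_B$, so we need only show that it is not identically zero there. Since $LG(0)>0$, sending $n-1$ of the points to infinity in different directions reduces the question to $n=1$.

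Let $A$ be the bordered matrix with $X_I$ empty. For a single interior node $z$,
\begin{equation*}
 T(z)=LG(0)\det A-r(z)^{\mathsf T}(\operatorname{adj}A)\,c(z).
\end{equation*}
Here $r(z)$ lists the values at $z$ of $L$ applied to the trial functions of $A$, and $c(z)$ lists the functionals of $A$ applied to $G(\cdot-z)$. If $\det A\neq0$, let $z\to\infty$. If $\det A=0$, then $A$ has corank one, because the block $(G(y'-y''))_{y',y''\in X_B}$ is positive definite. Thus $\operatorname{adj}A=ab^{\mathsf T}$ with $a,b\neq0$, and $T(z)=-(r(z)\cdot a)(b\cdot c(z))$. Each factor is the convolution of $G$ with a nonzero distribution supported on $X_B$, and its Fourier transform shows that it is not identically zero. Both factors are continuous, and they are analytic on $\R^d\setminus X_B$, so their product is not identically zero there.
\end{proof}

Proposition \ref{pr:sing} shows that the gap cannot simply be omitted from Theorem \ref{th:main}. It does not determine the least admissible width, and it does not control the separation of the singular sets. We expect that quasi-uniformity is no substitute for the gap, but we have not proved this.

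\begin{conjecture}
In the setting of Proposition \ref{pr:sing}, there is a sequence of node sets with singular Kansa matrices whose fill distances in $\Omega$ and on $\partial\Omega$ tend to zero and are bounded by a fixed multiple of $q_X$.
\end{conjecture}

\end{document}
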